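\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Tr{\operatorname{Tr}}
\def\fin{\hfill$\square$}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}
\newcommand{\remark}{\medskip\noindent{\it Remark.} }

\title{\textsc{A maximum principle and the Rajchman property for self-similar measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'emont proved that a non-Rajchman self-similar measure on the line comes from a system in Pisot form. We give a short proof of this theorem, for all systems contracting on average. It uses no renewal theory and no random walk, only a maximum principle, a variance identity and Pisot's theorem.
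\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS subject classifications: 11K16, 28A80, 42A38. Key words and phrases: Rajchman measure, self-similar measure, Pisot number, maximum principle.}}}

\section{Introduction}

{\it Rajchman measures.} Put $e(x)=e^{2i\pi x}$, and let $\|x\|$ be the distance from $x$ to $\Z$. A probability measure $\sigma$ on $\R$ is called Rajchman when
$$\hat\sigma(t)=\int_\R e(tx)\,d\sigma(x)$$
tends to $0$ as $t\to+\infty$. Write $g\sigma$ for the image of $\sigma$ under a map $g$. If $g(x)=rx+b$, then $\widehat{g\sigma}(t)=e(bt)\hat\sigma(rt)$. In particular, the Rajchman property is invariant under affine changes of variable.

\medskip
{\it Self-similar measures.} Consider maps $\varphi_j(x)=r_jx+b_j$, $0\le j\le N$, with $N\ge1$ and $r_j>0$. Let $\mathcal C_N$ be the set of probability vectors $(p_0,\dots,p_N)$ with positive entries. Let $p\in\mathcal C_N$ satisfy the condition of contraction on average
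\begin{equation}\label{contr}
\sum_jp_j\log r_j<0.
\end{equation}
Some $r_j$ may be equal to $1$ or larger. It is classical that exactly one probability measure $\nu$, the invariant measure, satisfies
\begin{equation}\label{inv}
\nu=\sum_jp_j\,\varphi_j\nu.
\end{equation}
It is the law of $\sum_{l\ge0}b_{\varepsilon_l}r_{\varepsilon_0}\cdots r_{\varepsilon_{l-1}}$, where the $\varepsilon_l$ are independent with law $p$.

\medskip
{\it Background and content of the article.} Erd\H os \cite{erdos} and Salem \cite{salem} found that Pisot numbers are the only obstruction to the Rajchman property for Bernoulli convolutions. For strict contractions without a common fixed point, Li and Sahlsten \cite{lisa} proved that $\nu$ is Rajchman as soon as some $\log r_i/\log r_j$ is irrational. Br\'emont \cite{bremont} then obtained the general result, Theorem \ref{main} below. His proof treats the incommensurable case with Blackwell's renewal theorem. In the commensurable case, he uses ladder epochs to make $|\hat\nu|$ converge along a geometric progression, and then eliminates the arguments of $\hat\nu$ by a computation along a B\'ezout relation.

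Varj\'u and Yu \cite{vy} gave another proof in the commensurable case, for strict contractions. It rests on optional stopping and on the Erd\H os--Feller--Pollard renewal theorem, and it leaves the incommensurable case to \cite{lisa}. Extensions to $\R^d$ are due to Rapaport \cite{rapaport} and, for homogeneous self-affine measures, to Feng and Yi \cite{fy}. See \cite{survey} for a survey.

The proof given here works directly with the Fourier transform of \eqref{inv}. Two of its points are new, as far as we know. First, a maximum principle applied to $|\hat\nu(t)|+|\hat\nu(ut)|$ settles the incommensurable case, without even using that $\nu$ has no atom. Second, the group generated by the $\varphi_j$ acts by isometries for an $\ell^2$ distance between Fourier transforms. The triangle inequality then replaces both the convergence lemma and the B\'ezout computation of \cite{bremont}. Unlike \cite{lisa} and \cite{vy}, we obtain no rate of decay.

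The other ingredients are borrowed. The subharmonicity of $|\hat\nu|$, its maxima over windows and the use of a telescoping sum are in \cite{bremont}. The passage to one geometric progression, followed by Pisot's theorem, goes back to \cite{salem}. The comparison of the same maps composed in two orders is used in \cite{vy}. Following a sequence along which a function approaches its upper bound is the usual way of proving the Choquet--Deny lemma \cite[Chap.~XI]{feller}, and the perturbation in Lemma \ref{max} is the Phragm\'en--Lindel\"of device.

Section 3 contains the whole proof. Section 4 is a supplement, where we also shorten the proofs of the two theorems of \cite{bremont} on systems already in Pisot form.

\section{Statement of the results}

\begin{defi}
A real algebraic integer $\theta>1$ is a Pisot number if all its other conjugates lie in the open unit disc. With $\Tr$ the trace from $\Q(\theta)$ to $\Q$, set
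$$\mathcal T(\theta)=\{\mu\in\Q(\theta):\ \Tr(\mu\theta^k)\in\Z\text{ for all large }k\}.$$
\end{defi}

\begin{defi}[\cite{bremont}]
A system $(\varphi_j)_{0\le j\le N}$ is in Pisot form if $\varphi_j(x)=\lambda^{n_j}x+\mu_j$, where $1/\lambda$ is a Pisot number, the integers $n_j$ have greatest common divisor $1$, and every $\mu_j$ belongs to $\mathcal T(1/\lambda)$.
\end{defi}

The following is the main theorem of \cite{bremont} (Theorem 2.3 there).

\begin{thm}\label{main}
Assume that the maps $\varphi_j(x)=r_jx+b_j$, $r_j>0$, $0\le j\le N$, have no common fixed point, and that $p\in\mathcal C_N$ satisfies \eqref{contr}. The following are equivalent.

\smallskip\noindent
i) The invariant measure $\nu$ is not Rajchman.

\smallskip\noindent
ii) For some invertible affine map $f$, the system $(f\circ\varphi_j\circ f^{-1})_{0\le j\le N}$ is in Pisot form, with Pisot number $1/\lambda$, and its invariant measure $w=f\nu$ satisfies $\hat w(\lambda^{-k})\not\to0$ as $k\to+\infty$.
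\end{thm}

The proof quotes one result, which is also used in \cite{salem,bremont,vy}.

\begin{thm}[Pisot \cite{pisot}; see {\cite[Theorem 2.1]{bugeaud}}]\label{pisot}
If $\theta>1$ and $b\neq0$ are real numbers with $\sum_{k\ge0}\|b\theta^k\|^2<\infty$, then $\theta$ is a Pisot number and $b\in\Q(\theta)$.
\end{thm}

\remark This input cannot be avoided. Under its hypothesis, the system $(x/\theta,\,x/\theta+b)$ with $p=(1/3,2/3)$ has $|\hat\nu(\theta^k)|=\prod_{l\le k}|\frac13+\frac23e(b\theta^l)|$ bounded away from $0$. So Theorem \ref{main} itself implies that $\theta$ is a Pisot number.

\section{Proof of Theorem \ref{main}}

Clearly $ii)$ implies $i)$. Assume $i)$ and set
$$F=\hat\nu,\qquad c=\limsup_{t\to+\infty}|F(t)|>0,\qquad A=1/\min_jr_j>1.$$
Let $\Gamma$ be the multiplicative group generated by the $r_j$. By \eqref{inv}, $F(t)$ is the mean of the numbers $e(b_jt)F(r_jt)$ for the weights $p_j$. Hence $|F(t)|\le\sum_jp_j|F(r_jt)|$, and the variance of these numbers is
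\begin{equation}\label{var}
\sum_jp_j\,\big|e(b_jt)F(r_jt)-F(t)\big|^2=\sum_jp_j\big(|F(r_jt)|^2-|F(t)|^2\big).
\end{equation}

\begin{lemma}[maximum principle]\label{max}
Let $h:(0,\infty)\to\R$ be bounded and continuous, with $h(t)\le\sum_jp_jh(r_jt)$ for all $t$. Let $E$ be a closed $\Gamma$-invariant subset of $(0,\infty)$. If $t\in E$ and $0<T\le t$, then
$$h(t)\le\max_{E\cap[T,AT]}h.$$
\end{lemma}

\noindent{\it Proof of the lemma.} For $\eta>0$, the function $h-\eta\log$ attains its maximum over $E\cap[T,\infty)$ at some point $s$. If $s>AT$, every $r_js$ lies in this set, so $h(r_js)\le h(s)+\eta\log r_j$. Averaging over $j$ and using \eqref{contr} gives $h(s)<h(s)$. Thus $s\in E\cap[T,AT]$, and $h(t)\le h(s)+\eta\log(t/T)$. Let $\eta\to0$. \fin

\step1 We prove that $\Gamma$ is cyclic. Call a sequence $(t_n)$ {\it extremal} if $t_n\to+\infty$ and $|F(t_n)|\to c$. Along such a sequence, the right-hand side of \eqref{var} has upper limit at most $0$. Therefore, for every $j$,
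\begin{equation}\label{ext}
e(b_jt_n)F(r_jt_n)-F(t_n)\to0,
\end{equation}
and $(r_jt_n)$ is again extremal. Applying \eqref{ext} twice gives, for all $i,j$,
$$e\big((b_i+r_ib_j)t_n\big)F(r_ir_jt_n)-F(t_n)\to0.$$
Some $\varphi_i$ is a strict contraction. It does not commute with all the $\varphi_j$, since its fixed point would then be common to all of them. So there are $i,j$ for which $d=(b_i+r_ib_j)-(b_j+r_jb_i)$ is nonzero, and by symmetry we may take $d>0$. Compare the last display for $(i,j)$ and for $(j,i)$. As $|F(r_ir_jt_n)|\to c>0$, we get
\begin{equation}\label{res}
e(dt_n)\to1\quad\text{for every extremal sequence }(t_n).
\end{equation}

Let $u\in\Gamma$, and write $u=v'/v$, where $v$ and $v'$ are products of $r_j$'s. If $(t_n)$ is extremal, so are $(vt_n)$ and $(uvt_n)$. Hence the function $h(t)=|F(t)|+|F(ut)|$ tends to $2c$ along $(vt_n)$. Lemma \ref{max} applies to $h$, with $E=(0,\infty)$, and shows that
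\begin{equation}\label{two}
\max_{T\le t\le AT}\big(|F(t)|+|F(ut)|\big)\ge2c\quad\text{for all }u\in\Gamma\text{ and }T>0.
\end{equation}

Suppose that $\Gamma$ is dense in $(0,\infty)$. For $n\ge1$, choose $u_n\in\Gamma$ with $1/4\le Adn(u_n-1)\le1/2$. By \eqref{two}, there is $s_n\in[n,An]$ with $|F(s_n)|+|F(u_ns_n)|\ge2c$. Each of these two terms has upper limit at most $c$, so $(s_n)$ and $(u_ns_n)$ are both extremal. Then \eqref{res} gives $e(d(u_n-1)s_n)\to1$. This is impossible, because $d(u_n-1)s_n\in[1/(4A),1/2]$.

So $\Gamma$ is not dense, and $\Gamma=\lambda^{\Z}$ for some $0<\lambda<1$. Thus $r_j=\lambda^{n_j}$, with integers $n_j$ of greatest common divisor $1$. Put $\theta=1/\lambda$ and $n^*=\max_jn_j$, so that $A=\theta^{n^*}$.

\step2 We choose the conjugacy. Write an extremal sequence as $t_n=\alpha_n\theta^{k_n}$, with $\alpha_n\in[1,\theta]$ and $k_n\in\Z$. Passing to a subsequence, assume that $\alpha_n\to\alpha$. Fix $k\in\Z$. For large $n$, Lemma \ref{max} with $h=|F|$, $E=\alpha_n\Gamma$ and $T=\alpha_n\theta^k$ gives $|F(t_n)|\le\max_{0\le l\le n^*}|F(\alpha_n\theta^{k+l})|$. In the limit,
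$$\max_{0\le l\le n^*}|F(\alpha\theta^{k+l})|\ge c.$$

The group $G$ generated by the $\varphi_j$ contains a map $\psi$ of slope $\lambda$, since $\lambda\in\Gamma$. Let $x_0$ be its fixed point. Conjugate the system by $f(x)=\alpha(x-x_0)$. This turns $\psi$ into $x\mapsto\lambda x$ and $|F(t)|$ into $|F(\alpha t)|$. Keeping the same letters for the conjugate system, we now have
\begin{equation}\label{window}
\psi(x)=\lambda x,\qquad \max_{0\le l\le n^*}|F(\theta^{k+l})|\ge c\quad\text{for all }k\in\Z.
\end{equation}
In particular $F(\lambda^{-k})\not\to0$. It remains to see that this system is in Pisot form.

\step3 For probability measures $\sigma,\sigma'$ on $\R$, put
$$\rho(\sigma,\sigma')=\Big(\sum_{k\in\Z}|\hat\sigma(\theta^k)-\hat\sigma'(\theta^k)|^2\Big)^{1/2}\in[0,\infty].$$
An element of $G$ acts on the sequence $(\hat\sigma(\theta^k))_{k\in\Z}$ by a shift and a multiplication by numbers of modulus one. It therefore preserves $\rho$. By the triangle inequality, the $g\in G$ with $\rho(g\nu,\nu)<\infty$ form a subgroup.

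Sum \eqref{var} over $t=\theta^k$, $|k|\le K$. The right-hand side telescopes and is at most $\sum_jp_j|n_j|$, whatever $K$ is. Hence the subgroup contains every $\varphi_j$, and it is the whole of $G$. In particular it contains $\psi^l\circ\varphi_j\circ\psi^{-l-n_j}$, which is the translation by $\lambda^lb_j$. After a shift of the index $k$, this reads
$$\sum_{k\in\Z}|e(b_j\theta^k)-1|^2\,|F(\theta^{k+l})|^2<\infty.$$
Add these inequalities for $0\le l\le n^*$, and use \eqref{window} and $|e(x)-1|\ge4\|x\|$. We obtain
$$\sum_{k\ge0}\|b_j\theta^k\|^2<\infty,\qquad0\le j\le N.$$

Some $b_j$ is nonzero, as $0$ is not a common fixed point. By Theorem \ref{pisot}, $\theta$ is a Pisot number and all the $b_j$ lie in $\Q(\theta)$. The other conjugates of $\theta$ have modulus less than $1$, so $\Tr(b_j\theta^k)-b_j\theta^k\to0$, and thus $\|\Tr(b_j\theta^k)\|\to0$. These traces are rational numbers with a common denominator, since an integer multiple of $b_j$ is an algebraic integer. Hence they are integers for large $k$, that is, $b_j\in\mathcal T(\theta)$. \fin

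\section{Complements}

We turn to Theorems 2.4 and 2.5 of \cite{bremont}. Identity \eqref{var} and an induced map replace the renewal theorem and the Green function estimates used there for the first. A series of polynomials replaces the spectral perturbation theory used for the second. The remaining arguments follow \cite{bremont}.

\subsection{Systems in Pisot form}

Let $\varphi_j(x)=\lambda^{n_j}x+\mu_j$ be in Pisot form, possibly with a common fixed point. Let $\theta=1/\lambda$ have degree $s+1$, and put $v=(1,\theta,\dots,\theta^s)$ and $n^*=\max_jn_j$. Take $p\in\mathcal C_N$ with $\chi=\sum_jp_jn_j>0$. Let $(\varepsilon_l)_{l\in\Z}$ be the coordinates on $\{0,\dots,N\}^\Z$, with the measure $\P=p^{\otimes\Z}$ and the shift $\tau$. Define $S_0=0$ and $S_{l+1}-S_l=n_{\varepsilon_l}$ for $l\in\Z$. Then $X=\sum_{l\ge0}\mu_{\varepsilon_l}\lambda^{S_l}$ has law $\nu$, and we write $F=\hat\nu$.

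Let $\kappa<1$ be the largest of $\lambda$ and the moduli of the other conjugates of $\theta$. Then $\|\mu_j\lambda^k\|=O(\kappa^{|k|})$ for $k\in\Z$. By the law of large numbers, the following are defined almost surely:
$$Z_k=\sum_{l\in\Z}\mu_{\varepsilon_l}\lambda^{k+S_l}\in\T=\R/\Z,\qquad V_k=(Z_k,\dots,Z_{k-s}),\qquad L=-\max_{l<0}S_l\le n^*.$$

\begin{thm}[\cite{bremont}]\label{second}
i) As $n\to+\infty$, $\theta^nXv$ modulo $\Z^{s+1}$ converges in law to a probability measure $\mathcal M$. All its one-dimensional marginals equal one measure $m$. For every $k\in\Z$ and $h\in C(\T^{s+1})$,
\begin{equation}\label{formula}
\int h\,d\mathcal M=\frac1\chi\sum_{0\le r<n^*}\E\big[h(V_{k+r})1_{L>r}\big].
\end{equation}

\noindent
ii) If there is no common fixed point, the image of $\mathcal M$ under $z\mapsto\langle a,z\rangle$ has no atom, for every $0\ne a\in\Z^{s+1}$. Otherwise $m$ is a Dirac mass at a rational point and $\mathcal M=m^{\otimes(s+1)}$.

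\smallskip\noindent
iii) Either $\nu$ is absolutely continuous and $\mathcal M$ is Lebesgue measure, or $\nu$ is not Rajchman and both measures are singular.
\end{thm}

\noindent{\it Proof of the theorem.} $i)$ Let $B=\{L>0\}$. A point $\tau^q\omega$ lies in $B$ exactly when $S_q(\omega)>S_l(\omega)$ for all $l<q$. Almost surely there are such $q<0$, and the largest one satisfies $S_q=-L$. The first return map $R$ of $\tau^{-1}$ to $B$ therefore satisfies $V_k\circ R=V_{k+L}$. As $R$ preserves $\P$ restricted to $B$,
$$\E\big[1_B\,(h(V_{k+L})-h(V_k))\big]=0.$$
This says that the right-hand side of \eqref{formula} is the same for $k$ and $k+1$. It thus defines one measure $\mathcal M$, with equal marginals. By Kac's formula, the sum of $n_{\varepsilon_{-1}}$ over an excursion from $B$ has integral $\E(n_{\varepsilon_{-1}})$ over $B$. That is, $\E(L1_B)=\chi$, so $\mathcal M$ has mass one.

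Let $a\in\Z^{s+1}$ and $\beta=\langle a,v\rangle$. As $n\to+\infty$, $V_{r-n}-\theta^{n-r}Xv\to0$ almost surely in $\T^{s+1}$. Also $X$ is independent of $L$. Taking $k=-n$ in \eqref{formula},
$$\hat{\mathcal M}(a)=\sum_{0\le r<n^*}\frac{\P(L>r)}\chi\,F(\beta\theta^{n-r})+o(1),$$
where the weights add up to one. Summed over $t=\beta\theta^n$, the right-hand side of \eqref{var} telescopes, so its left-hand side tends to $0$ along this sequence. As $e(\mu_j\beta\theta^n)\to1$, we get $F(\beta\theta^{n-n_j})-F(\beta\theta^n)\to0$ for all $j$. The $n_j$ generate $\Z$, so $F(\beta\theta^{n-r})-F(\beta\theta^n)\to0$ for every $r$. Hence $F(\beta\theta^n)\to\hat{\mathcal M}(a)$, which is the required convergence.

\smallskip
$ii)$ If $\nu$ has atoms, those of maximal mass form a finite set. By \eqref{inv} each $\varphi_j$ permutes this set, so its barycentre is a common fixed point. Without such a point, $X$ therefore has no atom. For $a\neq0$ we have $\beta\ne0$, and $\langle a,V_r\rangle$ is the sum of $\beta\lambda^rX$ and an independent variable. So it has no atom either, and we conclude by \eqref{formula}.

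A common fixed point $x_0$ lies in $\Q(\theta)$, and then $X=x_0$. By $i)$, $x_0\theta^n$ converges in $\T$. The limit is rational, since $x_0\theta^n-\Tr(x_0\theta^n)\to0$ and the traces have a common denominator.

\smallskip
$iii)$ If $\nu$ is Rajchman, then $\hat{\mathcal M}(a)=\lim F(\beta\theta^n)=0$ for $a\ne0$, so $\mathcal M$ is Lebesgue measure. Both parts of the Lebesgue decomposition of $\nu$ satisfy \eqref{inv}, so by uniqueness $\nu$ is absolutely continuous or singular. It thus suffices to show that $\mathcal M$ is singular when $\nu$ is.

Let $W$ be the space of real vectors in the complex span of the $s$ other conjugates of $v$. By Vandermonde's determinant, $\R^{s+1}=\R v\oplus W$. Fix $k$ such that $\Tr(\mu_j\theta^n)\in\Z$ for all $j$ and all $n\ge k$. For such $n$, subtracting traces shows that $\mu_j\theta^nv$ is congruent modulo $\Z^{s+1}$ to a vector of $W$ of norm $O(\kappa^n)$. On $\{L>r\}$, this applies to all the terms with $l<0$ in $V_{r-k}$. So on this event,
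\begin{equation}\label{split}
V_{r-k}=\theta^{k-r}Xv+Y_r\pmod{\Z^{s+1}},\qquad Y_r\in W.
\end{equation}
If $\nu$ is carried by a null set $J$, then by \eqref{formula} the measure $\mathcal M$ is carried by the projection of the null set $\bigcup_r(\theta^{k-r}Jv+W)$. \fin

\subsection{Strict contractions}

\begin{thm}[\cite{bremont}]
In the setting above, assume that $n_j\ge1$ for all $j$.

\smallskip\noindent
i) If $\nu$ is Rajchman, it has a bounded density with compact support.

\smallskip\noindent
ii) There is an integer $a\ge1$ with the following property. For each nonzero $n\in a\Z$, the $p\in\mathcal C_N$ with $\hat m(n)=0$ lie in finitely many real-analytic graphs of dimension at most $N-1$ (points if $N=1$). For all other $p$, the measure $\nu$ is not Rajchman.
\end{thm}

\noindent{\it Proof of the theorem.} $i)$ Now $L=n_{\varepsilon_{-1}}\ge1$ and $|S_l|\ge|l|$, so $X$ and $Y_0$ are bounded. By Theorem \ref{second} and the term $r=0$ of \eqref{formula}, the law of $V_{-k}$ is at most $\chi$ times Lebesgue measure. By \eqref{split}, for an interval $J$, the event $X\in J$ places $V_{-k}$ in the projection of a cylinder of volume $O(|J|)$. Hence $\nu(J)=O(|J|)$.

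\smallskip
$ii)$ We have $\chi\hat m(n)=\E_p(\Phi)$, where $\Phi=\sum_{0\le r<L}e(nZ_r)$. For $K\ge1$, define $\Phi_K$ by keeping only the terms $|l|\le K$ in each $Z_r$. Then $\Phi_{K+1}-\Phi_K$ depends on $2K+3$ coordinates and is $O(\kappa^K)$. Its expectation is a polynomial in $p$, which is $O\big(\kappa^K(\sum_j|p_j|)^{2K+3}\big)$ for complex $p$. Summing over $K$, we extend $\E_p(\Phi)$ holomorphically to
$$\Big\{p\in\C^{N+1}:\ \sum_jp_j=1,\ \sum_j|p_j|<\kappa^{-1/3}\Big\},$$
a convex neighbourhood of the closed simplex.

Let $x_0\in\Q(\theta)$ be the fixed point of $\varphi_0$, and choose $a\geq1$ so that $ax_0$ is an algebraic integer. At the vertex $p=(1,0,\dots,0)$, summing a geometric series gives $aZ_r=\lim_Kax_0\theta^{Kn_0-r}=0$ in $\T$. So $\E_p(\Phi)=n_0\neq0$ at this vertex when $n\in a\Z$, and the real-analytic function $|\E_p(\Phi)|^2$ is not identically zero.

By \L ojasiewicz's theorem \cite[Theorem 5.2.3]{kp}, the zeros of a nonzero real-analytic function on a connected open subset of $\R^N$ lie locally in finitely many real-analytic graphs of dimension at most $N-1$. The compactness of the closed simplex gives the first claim. The second follows from Theorem \ref{second} $iii)$. \fin

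\end{document}
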